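\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bb}{\mathfrak{b}}

\begin{document}

\title[Radon-Nikod\'ym compacta of low weight]{A one-step metric for Radon-Nikod\'ym compacta of low weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Avil\'es' theorem that quasi Radon-Nikod\'ym compacta of weight less than $\bb$ are Radon-Nikod\'ym. The required metric is the uniform metric of a cube, with each coordinate divided by a suitable integer. The same formula gives the Banach space version of the theorem.
\end{abstract}

\maketitle

A compact space (always Hausdorff) is \emph{Radon-Nikod\'ym} if it embeds into the dual of an Asplund space with its weak$^\ast$ topology. As is customary, we handle this class through Namioka's characterization~\cite{Namioka}:

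\begin{thm}\label{namioka}
The Radon-Nikod\'ym compacta are exactly the compact spaces which are fragmented by some lower semicontinuous metric.
\end{thm}

Here a map $\varphi:K\times K\to[0,\infty)$ is \emph{lower semicontinuous} if all the sets $\{\varphi>r\}$ are open in $K\times K$. It \emph{fragments} $K$ if every nonempty $L\subset K$ has nonempty relatively open subsets $U$ whose $\varphi$-diameter $\sup\{\varphi(x,y):x,y\in U\}$ is as small as we wish. Dropping the triangle inequality leads to the following notion of Arvanitakis~\cite{Arvanitakis}.

\begin{defn}
A \emph{quasi metric} on $K$ is a symmetric map $\varphi:K\times K\to[0,\infty)$ whose zero set is the diagonal. A compact space fragmented by a lower semicontinuous quasi metric is called \emph{quasi Radon-Nikod\'ym}.
\end{defn}

Let $\N=\{1,2,\ldots\}$. The cardinal $\bb$ is the least size of a subset of $\N^\N$ with no eventual upper bound~\cite{vanDouwen}. Thus, given fewer than $\bb$ sequences $\sigma^\gamma\in\N^\N$, there are $\tau\in\N^\N$ and integers $m_\gamma\in\N$ such that $\sigma^\gamma_k\leq\tau_k$ whenever $k\geq m_\gamma$. (In~\cite{Aviles}, $\bb$ is defined through countable unions of pointwise bounded sets. This is equivalent: if $\tau^1,\tau^2,\ldots$ bound the pieces, then $\tau_k=\max_{n\leq k}\tau^n_k$ is an eventual bound, and the converse is clear.)

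In section~\ref{compacta} we give a new proof of the main result of Avil\'es~\cite[Theorem~3]{Aviles}:

\begin{thm}\label{main}
Every quasi Radon-Nikod\'ym compact space of weight less than $\bb$ is Radon-Nikod\'ym.
\end{thm}

Since continuous images of Radon-Nikod\'ym compacta are quasi Radon-Nikod\'ym~\cite{Arvanitakis}, the theorem applies to any such image of weight less than $\bb$. Some restriction on the weight is necessary. Avil\'es and Koszmider~\cite{AvilesKoszmider} found an image of weight $\mathfrak{c}$ which is not Radon-Nikod\'ym, and Mart\'inez-Celis and Morawski~\cite{MCM} found one of weight $\aleph_1$ under a parametrized diamond principle.

A real Banach space is \emph{Asplund generated} if some bounded operator from an Asplund space into it has dense range. In section~\ref{banach} we obtain the linear version of Theorem~\ref{main}, also due to Avil\'es~\cite[Theorem~5]{Aviles}:

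\begin{thm}\label{linear}
If a Banach space $V$ has density character less than $\bb$ and $(B_{V^\ast},w^\ast)$ is quasi Radon-Nikod\'ym, then $V$ is Asplund generated.
\end{thm}

The proof of Theorem~\ref{main} in~\cite{Aviles} begins by embedding the space into a cube and pushing the quasi metric forward to each factor. These quasi metrics are bounded from below by recursively built step functions, which are assembled into a new fragmenting quasi metric (Theorem~10 and Lemma~11 there). The coordinates are then split into countably many groups, and fragmentability is transferred to the corresponding projections by means of irreducible maps (Lemmas~12 and~13). Finally, one uses that countable products of Radon-Nikod\'ym compacta are Radon-Nikod\'ym. A second route indicated in~\cite{Aviles} goes through Theorem~\ref{linear} and a theorem of Fabian, Heisler and Matou\v{s}kov\'a~\cite{FHM} on the dual ball of $C(K)$. For a functional-analytic treatment of quasi Radon-Nikod\'ym compacta, see~\cite{FMZ}.

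Our proof keeps only the embedding into a cube. The point is that the integers $m_\gamma$ in the definition of $\bb$, beyond which the bound holds, can themselves serve as scaling factors for the coordinates. This gives the metric by a single formula, and a single line of inequalities compares it with the given quasi metric. No auxiliary quasi metric, decomposition, quotient or product theorem is needed, and fragmentability never has to be transferred to another space. Apart from Theorem~\ref{namioka}, we use only Tychonoff's embedding theorem.

The idea of attaching a sequence of integers to each coordinate and then bounding these sequences is Avil\'es'. Our compactness step also appears in his paper, in the proofs of Lemma~11 and Theorem~20. Shrinking the $n$-th piece of a countable union by $1/n$ is a standard device, used in his proof of Theorem~\ref{linear}. Estimates which hold from an index depending on the point are familiar from quasinormal convergence~\cite{Bukovska}. Our contribution is the direct argument of Lemma~\ref{scaling}, together with Proposition~\ref{sharp}, which shows that the lemma is sharp.

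\section{Rescaling compacta of low weight}\label{compacta}

\begin{lem}\label{scaling}
Let $K\subset[0,1]^\Gamma$ be compact, with $0<|\Gamma|<\bb$, and let $\varphi$ be a lower semicontinuous quasi metric on $K$. There are $\tau\in\N^\N$ and $m_\gamma\in\N$, $\gamma\in\Gamma$, such that the metric
$$d(x,y)=\sup_{\gamma\in\Gamma}\frac{|x_\gamma-y_\gamma|}{m_\gamma}$$
satisfies, for all $x,y\in K$ and $k\in\N$,
\begin{equation}\label{dom}
d(x,y)>\frac1k\quad\Longrightarrow\quad\varphi(x,y)>\frac1{\tau_k}.
\end{equation}
In particular, if $\varphi$ fragments $K$, then so does $d$.
\end{lem}

PROOF: For $\gamma\in\Gamma$ and $k\in\N$, the set $\{(x,y)\in K\times K:|x_\gamma-y_\gamma|\geq 1/k\}$ is compact and misses the diagonal. So it is contained in one of the increasing open sets $\{\varphi>1/n\}$, say for $n=\sigma^\gamma_k$. As $|\Gamma|<\bb$, we can choose $\tau$ and $m_\gamma$ with $\sigma^\gamma_k\leq\tau_k$ whenever $k\geq m_\gamma$.

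If $d(x,y)>1/k$, then for some $\gamma$
$$1\ \geq\ |x_\gamma-y_\gamma|\ >\ \frac{m_\gamma}{k}\ \geq\ \frac1k.$$
This says both that $|x_\gamma-y_\gamma|\geq1/k$ and that $k>m_\gamma$. Hence $\varphi(x,y)>1/\sigma^\gamma_k\geq1/\tau_k$, which is~\eqref{dom}. The last assertion follows because, by~\eqref{dom}, a set of $\varphi$-diameter at most $1/\tau_k$ has $d$-diameter at most $1/k$.\qed\medskip

PROOF OF THEOREM~\ref{main}: Embed the space into a cube $[0,1]^\Gamma$ with $0<|\Gamma|<\bb$, and apply Lemma~\ref{scaling} to a fragmenting lower semicontinuous quasi metric. The resulting metric $d$ fragments the space, and it is lower semicontinuous because it is a supremum of continuous functions. Theorem~\ref{namioka} applies.\qed\medskip

The stronger statement~\cite[Theorem~14]{Aviles}, that $\Gamma$ splits into countably many sets $\Gamma_n$ whose uniform pseudometrics fragment $K$, also follows. Take $\Gamma_n=\{\gamma:m_\gamma=n\}$; the corresponding pseudometric is at most $nd$.

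The rest of this section is not needed for Theorems~\ref{main} and~\ref{linear}. We show that at weight $\bb$ there may be no metric of any kind satisfying~\eqref{dom}. The example combines the step functions of~\cite{Aviles} with a chain argument like that of~\cite{AvilesKoszmider}.

\begin{prop}\label{sharp}
There is a compact space $K$ of weight $\bb$, fragmented by a lower semicontinuous quasi metric $\varphi$, such that no metric $d$ on $K$ satisfies~\eqref{dom} for any $\tau\in\N^\N$.
\end{prop}

PROOF: Let $S\subset\N^\N$ have cardinality $\bb$ and no eventual upper bound. Passing to partial sums, we may assume that its elements are strictly increasing. Let $e_\sigma$ be the unit vectors of $[0,1]^S$, and let
$$K=\{te_\sigma:0\leq t\leq1,\ \sigma\in S\}.$$
This set is closed in $[0,1]^S$ and contains the discrete set $\{e_\sigma:\sigma\in S\}$, so it is a compact space of weight $\bb$. Put $h_\sigma(0)=0$, and $h_\sigma(t)=1/\sigma_n$ for $\frac1{n+1}<t\leq\frac1n$. These functions are lower semicontinuous, so
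$$\varphi(x,y)=\sup_{\sigma\in S}h_\sigma(|x_\sigma-y_\sigma|)$$
is a lower semicontinuous quasi metric. It satisfies
$$\varphi(se_\sigma,te_\sigma)\leq\frac1{\sigma_n}\leq\frac1n\qquad\text{whenever }|s-t|\leq\frac1n.$$
Hence every nonzero point of $K$ has neighbourhoods of arbitrarily small $\varphi$-diameter, and therefore $\varphi$ fragments $K$.

Suppose that a metric $d$ and a sequence $\tau$ satisfy~\eqref{dom}. Some $\sigma\in S$ has $\sigma_n>\tau_{n^2}$ for infinitely many $n$. For each such $n$, \eqref{dom} with $k=n^2$ gives
$$d(0,e_\sigma)\leq\sum_{j=1}^n d\Big(\frac{j-1}{n}e_\sigma,\frac jn e_\sigma\Big)\leq n\cdot\frac1{n^2}=\frac1n.$$
Thus $d(0,e_\sigma)=0$, a contradiction.\qed\medskip

This space is Radon-Nikod\'ym, since the uniform metric fragments it. So the proposition shows that Lemma~\ref{scaling} is sharp, but it does not decide whether Theorem~\ref{main} fails at weight $\bb$.

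\section{Rescaling in Banach spaces of low density character}\label{banach}

For a nonempty bounded set $M\subset V$ and $x^\ast,y^\ast\in B_{V^\ast}$, write
$$d_M(x^\ast,y^\ast)=\sup_{v\in M}|x^\ast(v)-y^\ast(v)|.$$
The set $M$ is an \emph{Asplund set} if $(B_{V^\ast},d_A)$ is separable for all nonempty countable $A\subset M$. We use two standard facts, which are also used in~\cite{Aviles} and involve no restriction on the density character:
\begin{enumerate}
\item If $d_M$ fragments $(B_{V^\ast},w^\ast)$, then $M$ is an Asplund set~\cite[Theorem~2.1]{CNO}.
\item If $V$ contains an Asplund set with dense linear span, then $V$ is Asplund generated~\cite[Theorem~1.4.4]{Fabian}.
\end{enumerate}

PROOF OF THEOREM~\ref{linear}: Take a norm-dense set $\Gamma\subset B_V$ with $|\Gamma|<\bb$. The map
$$x^\ast\mapsto\Big(\frac{1+x^\ast(v)}{2}\Big)_{v\in\Gamma}$$
embeds $(B_{V^\ast},w^\ast)$ into $[0,1]^\Gamma$. Lemma~\ref{scaling} provides integers $m_v$ such that the metric $d$ fragments $(B_{V^\ast},w^\ast)$. This metric is precisely $d_M$ for $M=\{v/(2m_v):v\in\Gamma\}$. Since $M$ is bounded and has dense linear span, (1) and (2) complete the proof.\qed

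\begin{thebibliography}{99}

\bibitem{Arvanitakis} A. D. Arvanitakis, \emph{Some remarks on Radon-Nikod\'ym compact spaces}, Fund. Math. 172 (2002), 41--60.

\bibitem{Aviles} A. Avil\'es, \emph{Radon-Nikod\'ym compact spaces of low weight and Banach spaces}, Studia Math. 166 (2005), 71--82. Statements are numbered as in arXiv:1012.5512.

\bibitem{AvilesKoszmider} A. Avil\'es and P. Koszmider, \emph{A continuous image of a Radon-Nikod\'ym compact space which is not Radon-Nikod\'ym}, Duke Math. J. 162 (2013), 2285--2299.

\bibitem{Bukovska} Z. Bukovsk\'a, \emph{Quasinormal convergence}, Math. Slovaca 41 (1991), 137--146.

\bibitem{CNO} B. Cascales, I. Namioka and J. Orihuela, \emph{The Lindel\"of property in Banach spaces}, Studia Math. 154 (2003), 165--192.

\bibitem{vanDouwen} E. K. van Douwen, \emph{The integers and topology}, in: Handbook of Set-Theoretic Topology, North-Holland, Amsterdam, 1984, 111--167.

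\bibitem{Fabian} M. Fabian, \emph{G\^ateaux Differentiability of Convex Functions and Topology. Weak Asplund Spaces}, Wiley, New York, 1997.

\bibitem{FHM} M. Fabian, M. Heisler and E. Matou\v{s}kov\'a, \emph{Remarks on continuous images of Radon-Nikod\'ym compacta}, Comment. Math. Univ. Carolin. 39 (1998), 59--69.

\bibitem{FMZ} M. Fabian, V. Montesinos and V. Zizler, \emph{Weak compactness and $\sigma$-Asplund generated Banach spaces}, Studia Math. 181 (2007), 125--152.

\bibitem{MCM} A. Mart\'inez-Celis and A. Morawski, \emph{A small Radon-Nikod\'ym compact space from a parametrized diamond}, arXiv:2504.09351.

\bibitem{Namioka} I. Namioka, \emph{Radon-Nikod\'ym compact spaces and fragmentability}, Mathematika 34 (1987), 258--281.

\end{thebibliography}

\end{document}
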